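\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{LetterTheorem}{Theorem}
\renewcommand{\theLetterTheorem}{\Alph{LetterTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ord}{\operatorname{ord}}
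\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Du}{\operatorname{D}}

\title[Schur elements and stable equivalences]{Schur elements and the number of simple modules under stable equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G30, 18G65, 16E40, 20C20}
\keywords{stable equivalence of Morita type, Auslander--Reiten conjecture, symmetric order, Schur element, block}

\begin{document}

\begin{abstract}
We show that a stable equivalence of Morita type between symmetric orders over $k[[\pi]]$, with $k$ of characteristic zero, preserves the product of the Schur elements up to a unit. The proof rests on a trace identity for derivations. As an application, we verify the Auslander--Reiten conjecture on the number of simple modules, for stable equivalences of Morita type, between blocks of Iwahori--Hecke algebras and for a class of skew group algebras of complete intersections. For blocks of finite groups with abelian defect group in odd characteristic $p$, we prove it modulo $p$.
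\end{abstract}

\maketitle

\section*{Introduction}

The stable module category of a finite dimensional algebra $A$ forgets the projective modules. Auslander and Reiten conjectured that it still determines the number $\ell(A)$ of non-projective simple modules; cf.\ \cite[Conjecture 5]{ARS}. Mart\'inez-Villa \cite{MV} reduced this to self-injective algebras. It is known, for instance, for special biserial algebras \cite{AZ}, for quadratic monomial algebras \cite{CX} and, for stable equivalences of Morita type, for group algebras of $p$-groups \cite{Lin}. It is open for stable equivalences of Morita type between symmetric algebras.

Many invariants of such equivalences are known, but they do not determine $\ell(A)$. In \cite{Nit}, Nitsche constructs a triangulated hull of the stable module category, shows that it is invariant, and describes its Grothendieck group. For a self-injective algebra, this group is the cokernel of the Cartan matrix, which does not detect the size of the matrix. Liu, Zhou and Zimmermann \cite{LZZ} show that the difference $\dim A/[A,A]-\ell(A)$ is invariant. For symmetric orders, Brou\'e \cite{Bro} obtains an isometry between the lattices of virtual characters orthogonal to the projective characters. In general, this isometry does not match the irreducible characters, and the centre is not preserved \cite{BZ}.

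We give an invariant to which every irreducible character makes a positive contribution. Write a symmetrizing form of an order $\Lambda$ as $\sum_\chi \chi/s_\chi$. The valuation $d(\chi)$ of the Schur element $s_\chi$ is called the defect of $\chi$. In the following, $k$ is algebraically closed, and the $k$-algebras $A$ and $B$ are indecomposable and not simple.

\begin{LetterTheorem}[Theorem \ref{Thm:Defects}]\label{Int:A}
Let $k$ have characteristic zero. Let $\Lambda$ and $\Gamma$ be symmetric $k[[\pi]]$-orders with split semisimple generic fibres and with reductions $A$ and $B$. If $\Lambda$ and $\Gamma$ are stably equivalent of Morita type, then
\[
\sum_{\chi\in\Irr\Lambda} d(\chi)=\sum_{\psi\in\Irr\Gamma} d(\psi).
\]
\end{LetterTheorem}

A deformation of $A$ can be transported along a stable equivalence of Morita type; cf.\ Proposition \ref{Prop:Lift}. Hence, Theorem \ref{Int:A} applies as soon as one of the two algebras has a semisimple deformation.

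\begin{LetterTheorem}[Theorem \ref{Thm:Constant}, Corollary \ref{Cor:Hecke}]\label{Int:B}
Let $k$ have characteristic zero. Suppose that $A$ has a symmetric semisimple deformation over $k[[\pi]]$ whose irreducible characters all have the same defect. Let $B$ be stably equivalent of Morita type to $A$.
\begin{itemize}
\item[(1)] We have $\ell(A)\leq \ell(B)$.
\item[(2)] We have $\ell(A)=\ell(B)$ if $B$ also has such a deformation. This is the case if $A$ and $B$ are blocks of complex Iwahori--Hecke algebras of finite Weyl groups with equal parameters.
\end{itemize}
\end{LetterTheorem}

In the next result, nothing is assumed about $B$, and the relations of $A$ need not be homogeneous for any choice of weights.

\begin{LetterTheorem}[Theorem \ref{Thm:Skew}]\label{Int:C}
Let $k$ have characteristic zero and let $G\subseteq\mathrm{GL}(V)$ be a finite group. There is an $N$ with the following property. Let $f\colon V\to V$ be an equivariant formal map with an isolated zero of order at least $N$, and let $A=\big(k[[V]]/(f)\big)\rtimes G$. Then $\ell(A)=\ell(B)$ for every $B$ that is stably equivalent of Morita type to $A$.
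\end{LetterTheorem}

In positive characteristic, the method yields a congruence. The proof of Alperin's weight conjecture in \cite{OAI} compares a block with its local subgroups, whereas here $B$ is an arbitrary algebra.

\begin{LetterTheorem}[Theorem \ref{Thm:Blocks}]\label{Int:D}
Let $k$ have odd characteristic $p$. Let $A$ be a block of a finite group with defect group $D$ such that $Z(D)\not\subseteq\Phi(D)$, for example with $D\neq1$ abelian. Then $\ell(A)\equiv\ell(B) \pmod p$ for every $B$ that is stably equivalent of Morita type to $A$.
\end{LetterTheorem}

These results do not settle the conjecture in general; cf.\ Remark \ref{Rem:Limits}. All of them come from one identity, Theorem \ref{Thm:Identity}, which compares two tensors with cyclic symmetries of order $4$ and $6$. The tensors are modelled on the state sums of \cite{FHK} for the two ribbon graphs of genus one with one face. The idea of comparing them is borrowed from the ``$1/12$ axiom'' of topological field theory \cite{LS}. The proofs use neither theory.

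Section \ref{Sec:Prelim} fixes notation. In Section \ref{Sec:Ext}, we replace a stable equivalence by an extension of algebras and lift it to orders. The trace identity is proved in Section \ref{Sec:Identity}, and Theorems \ref{Int:A} and \ref{Int:B} are deduced in Section \ref{Sec:Schur}. The last two sections treat skew group algebras and blocks.

\section{Preliminaries}\label{Sec:Prelim}

Let $k$ be an algebraically closed field of characteristic different from $2$. Let $A$ and $B$ be finite dimensional $k$-algebras which are indecomposable and not simple. We assume that $A$ is symmetric. Modules are finitely generated right modules. We write $\Du=\Hom_k(-,k)$ and $A^e=A\otimes A^{\mathrm{op}}$.

\begin{Definition}[Brou\'e]
Bimodules ${}_AM_B$ and ${}_BN_A$, projective on either side, induce a \emph{stable equivalence of Morita type} if the bimodules $M\otimes_BN$ and $N\otimes_AM$ are isomorphic to $A$ and $B$ up to projective bimodule summands. The same definition is used for orders.
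\end{Definition}

We use two known facts in this situation. First, $B$ is symmetric as well \cite[Corollary 2.4]{Liu}. Second, $N\simeq\Hom_B(M,B)$ if $M$ and $N$ have no projective bimodule summands; cf.\ \cite[Section 3]{DMV}. For symmetric algebras, $\Hom_B(-,B)\simeq\Du$ preserves projective bimodules. Thus, for any $M$ we may take $N=\Hom_B(M,B)$.

Let $\OO$ be a complete discrete valuation ring with residue field $k$, uniformizer $\pi$ and valuation $\ord$. We assume that its field of fractions $K$ has characteristic zero. An \emph{order} is an $\OO$-algebra which is free of finite rank. An $\OO$-free module over an order is projective if its reduction modulo $\pi$ is projective.

A \emph{trace} is a linear form that vanishes on commutators. A trace $t$ is \emph{symmetrizing} if the pairing $t(xy)$ is perfect. In that case, every trace has the form $zt\colon x\mapsto t(zx)$ for a unique central element $z$. A trace on an order is symmetrizing if and only if its reduction is.

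\begin{Definition}
A \emph{semisimple deformation} of $A$ is a symmetric order $\Lambda$ with $\Lambda/\pi\Lambda\simeq A$ such that $K\Lambda$ is semisimple. We call $\Lambda$ \emph{split} if $K\Lambda$ is a product of matrix algebras over $K$. In this case, let $\Irr\Lambda$ be the set of irreducible characters of $K\Lambda$. Given a symmetrizing form $t$, the \emph{Schur elements} $s_\chi$ and the \emph{defects} $d(\chi)$ are defined by
\[
t=\sum_{\chi\in\Irr\Lambda}\chi/s_\chi\,,\qquad d(\chi)=\ord(s_\chi).
\]
\end{Definition}

Every semisimple deformation becomes split over a finite extension of $K$. We pass to such extensions without comment; this multiplies all defects by the same number. If $\OO=k[[\pi]]$, the new ring is again of this form.

The ring $Z(\Lambda)$ is local. We write $\bar z\in k$ for the residue of $z\in Z(\Lambda)$. The scalar $\omega_\chi(z)\in\OO$ by which $z$ acts in the representation $\chi$ reduces to $\bar z$.

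\begin{Lemma}\label{Lem:Basic}
Let $\Lambda$ be a split semisimple deformation of $A$.
\begin{itemize}
\item[(1)] A trace on $A$ is symmetrizing if and only if it does not vanish on $\soc A$. The reduction of any character of $\Lambda$ vanishes on $\soc A$.
\item[(2)] The defects are positive. They do not depend on $t$ and are Morita invariant.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} An element of $Z(A)$ is either a unit or annihilates $\soc A$. This gives the first claim. The second holds because $\soc A$ consists of nilpotent elements.

\textit{Ad (2).} We have $s_\chi\in\OO$, and the central idempotent of $\chi$ is $s_\chi^{-1}\sum\chi(a)a^\vee$ for dual bases $a,a^\vee$ of $\Lambda$; cf.\ \cite[Sections 7.2, 7.3]{GP}. If $s_\chi$ were a unit, this idempotent would lie in $\Lambda$ and equal $1$. Then $t=\chi/s_\chi$, contrary to (1). Replacing $t$ by $zt$ divides $s_\chi$ by the unit $\omega_\chi(z)$. Finally, a Morita equivalent order has the form $eM_n(\Lambda)e$, and $t\circ\tr$ is a symmetrizing form on it with the same Schur elements.
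\end{proof}

\section{Stable extensions}\label{Sec:Ext}

In this section, we realize a stable equivalence of Morita type as induction along a subalgebra. We then lift this extension to a given deformation of $A$ and compare the characters of the two orders.

\begin{Definition}
A unital inclusion $A\subseteq R$ of $k$-algebras or of orders is a \emph{stable extension} if $P=R/A$ is a projective $A$-bimodule and the multiplication $R\otimes_AR\to R$ is a split epimorphism of bimodules with projective kernel $Q$.
\end{Definition}

\begin{Lemma}\label{Lem:Extension}
Suppose that ${}_AM_B$ induces a stable equivalence of Morita type. Then $R=\End_B(M)$ is Morita equivalent to $B$, and $A\to R$ is a stable extension.
\end{Lemma}
\begin{proof}
Let $N=\Hom_B(M,B)$, so that $R\simeq M\otimes_BN$. The module $M_B$ is a progenerator, since $B$ is a summand of $N\otimes_AM$.

The adjunction between $-\otimes_AM$ and $-\otimes_BN$ descends to the stable categories. There, its unit and counit are isomorphisms. Write $R$ as the sum of $A$ and a projective bimodule, and let $z\in Z(A)$ be the first component of the unit $A\to R$. Then $z$ does not annihilate the simple $A$-modules, so that $z$ is invertible. Hence, $A\to R$ is a split monomorphism with projective cokernel.

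In the same way, the counit $N\otimes_AM\to B$ is a split epimorphism with projective kernel. Applying $M\otimes_B-\otimes_BN$ to it gives the multiplication of $R$.
\end{proof}

For the rest of this section, $A\subseteq R$ is a stable extension with $R$ symmetric, indecomposable and not simple.

\begin{Lemma}\label{Lem:Forms}
A trace on $R$ is symmetrizing if and only if its restriction to $A$ is symmetrizing.
\end{Lemma}
\begin{proof}
We work in the stable category of $A$-bimodules, where $A\to R$ and $\Du R\to\Du A$ are isomorphisms. The bimodule $A\simeq\Du A$ is indecomposable and not projective. Thus, the restriction of a trace is symmetrizing if and only if the associated map $R\to\Du R$ is a stable isomorphism. This map is either bijective, or it is the composite of a bijection and multiplication by a nilpotent central element.
\end{proof}

\begin{Lemma}\label{Lem:Reduction}
Let $\Lambda$ be a semisimple deformation of $A$, and let $\Lambda\to\Gamma$ be a homomorphism of orders which reduces to $A\subseteq R$. Then it is a stable extension, and $\Gamma$ is a semisimple deformation of $R$.
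\end{Lemma}
\begin{proof}
The bimodule $P=\Gamma/\Lambda$ is $\OO$-free with projective reduction, hence projective. The same then follows for the kernel $Q$ of $\Gamma\otimes_\Lambda\Gamma\to\Gamma$. Since $R^e$ is self-injective, we have
\[
\Ext^1_{\Gamma^e}(\Gamma,Q/\pi Q)\simeq\Ext^1_{R^e}(R,Q/\pi Q)=0.
\]
By Nakayama's lemma, $\Ext^1_{\Gamma^e}(\Gamma,Q)=0$, so the multiplication splits. In particular, every $K\Gamma$-module is a summand of an induced module, and $K\Gamma$ is semisimple.

Let $\Gamma^*=\Hom_\OO(\Gamma,\OO)$. As a $\Lambda$-bimodule, $\Gamma^*\simeq\Lambda\oplus P^*$ with $P^*$ projective. Hence, $\Gamma\otimes_\Lambda\Gamma^*\otimes_\Lambda\Gamma$ is the sum of $\Gamma$ and a projective bimodule. It has $\Gamma^*$ as a summand. Both $\Gamma$ and $\Gamma^*$ are indecomposable and not projective, so that $\Gamma^*\simeq\Gamma$ by the Krull--Schmidt theorem.
\end{proof}

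The next proof is Gerstenhaber's obstruction argument \cite{Ger} in relative form.

\begin{Proposition}\label{Prop:Lift}
For every semisimple deformation $\Lambda$ of $A$, there is a stable extension $\Lambda\subseteq\Gamma$ which reduces to $A\subseteq R$.
\end{Proposition}
\begin{proof}
Since $R$ is projective over $A$ on either side, we have $\HH^i(A,R)\simeq\Ext^i_{R^e}(R\otimes_AR,R)$ in Hochschild cohomology. Under this isomorphism, the restriction $\HH^i(R,R)\to\HH^i(A,R)$ is induced by the multiplication. It is therefore bijective for $i\geq1$. Restriction of cochains is surjective. By the long exact sequence, every $3$-cocycle of $R$ that vanishes on $A^3$ is the coboundary of a $2$-cochain that vanishes on $A^2$.

Choose a free $\OO$-module $\Gamma$ that lifts $R$ and contains $\Lambda$ as a direct summand. Choose a bilinear product on $\Gamma$ that extends the product of $\Lambda$ and lifts that of $R$. Suppose that it is associative modulo $\pi^n$. Its associator, divided by $\pi^n$, reduces to a $3$-cocycle vanishing on $A^3$. Thus, adding $\pi^n$ times a bilinear map that vanishes on $\Lambda^2$ makes the product associative modulo $\pi^{n+1}$.

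In the limit, we obtain an associative product. The idempotent $1_\Lambda$ acts bijectively on both sides and is therefore an identity element. Lemma \ref{Lem:Reduction} finishes the proof.
\end{proof}

Let $\Lambda\subseteq\Gamma$ be such an extension, with both orders split. For $\chi\in\Irr\Lambda$ and $\psi\in\Irr\Gamma$, define $m_{\chi\psi}$ by $\Res\psi=\sum_\chi m_{\chi\psi}\chi$. Then $\Ind\chi=\sum_\psi m_{\chi\psi}\psi$. We extend both maps $K$-linearly to traces.

\begin{Lemma}\label{Lem:Ind}
The following holds.
\begin{itemize}
\item[(1)] There are idempotents $e_i\in\Lambda$ and characters $\theta_i$ of $\Lambda$ with $\Res\Ind\tau=\tau+\sum_i\tau(e_i)\theta_i$ for all traces $\tau$. The analogous formula holds for $\Ind\Res$.
\item[(2)] Induction preserves $\OO$-valued traces and symmetrizing forms.
\item[(3)] Let $t$ be a symmetrizing form on $\Gamma$ and $z\in Z(\Lambda)$. Then $\Ind(z\Res t)=yt$ for some $y\in Z(\Gamma)$ with $\bar y=\bar z$.
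\item[(4)] We have $|\Irr\Gamma|-|\Irr\Lambda|=\ell(R)-\ell(A)$.
\end{itemize}
\end{Lemma}
\begin{proof}
\textit{Ad (1).} The bimodule $P$ is a sum of bimodules $\Lambda e\otimes_\OO e'\Lambda$. Tensoring with such a summand sends a character $\chi$ to $\chi(e)$ times the character of $e'\Lambda$. The same applies to $Q$.

\textit{Ad (2).} Choose $x_j\in\Gamma$ and left $\Lambda$-linear maps $\varphi_j\colon\Gamma\to\Lambda$ with $x=\sum_j\varphi_j(x)x_j$ for all $x$. Then $(\Ind\tau)(x)=\sum_j\tau(\varphi_j(x_jx))$, which shows the first claim. By (1), the reductions of $\Res\Ind\tau$ and $\tau$ agree on $\soc A$. The second claim now follows from Lemmas \ref{Lem:Basic} and \ref{Lem:Forms}.

\textit{Ad (3).} The element $y$ exists by (2). Let $c\in\OO$ lift $\bar z$. By (1), the reduction of $\Res((y-c)t)$ vanishes on $\soc A$. By Lemma \ref{Lem:Forms}, $y-c$ is not a unit.

\textit{Ad (4).} The endomorphism of $K_0(\operatorname{proj}A)$ given by $Ae\otimes e'A$ has trace $\dim e'Ae$. This is the dimension of the quotient of this bimodule by commutators. Since $\Res\Ind$ and $\Ind\Res$ have the same trace, we obtain
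\[
\ell(A)+\operatorname{rank}_\OO P/[\Lambda,P]=\ell(R)+\operatorname{rank}_\OO Q/[\Gamma,Q].
\]
Here, both quotients are $\OO$-free because $P$ and $Q$ are projective. The same argument over $K$ gives this equation with $|\Irr\Lambda|$ and $|\Irr\Gamma|$ in place of $\ell(A)$ and $\ell(R)$.
\end{proof}

\section{A trace identity}\label{Sec:Identity}

Let $\Lambda\subseteq\Gamma$ be as in Lemma \ref{Lem:Ind}. Fix a symmetrizing form $t$ on $\Gamma$. Its restriction to $\Lambda$ is symmetrizing, and all Schur elements in this section refer to these two forms. We construct an element $\zeta\in\Lambda$, show that $t(E\zeta)=0$ for every derivation $E$, and then compute the character values of $\zeta$.

Identify $P$ with the orthogonal complement of $\Lambda$, and let $\varepsilon\colon\Gamma\to\Lambda$ be the orthogonal projection. This is a bimodule map. In the sums below, each of $a,b,c$ runs through a basis of $\Lambda$, and $a^\vee,b^\vee,c^\vee$ run through the dual basis.

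By Higman's criterion \cite[Section 7.1]{GP} for the projective $\Lambda^e$-module $P$, there is an $\OO$-linear map $\varphi\colon P\to P$ with $p=\sum a\,\varphi(a^\vee pb^\vee)\,b$ for all $p\in P$. Write $\varphi(p)=\sum t(u'p)u$ for a tensor $U=\sum u\otimes u'\in P\otimes_\OO P$. Then, for all $r,r'\in\Gamma$,
\begin{equation}\label{Eq:Cut}
t(rr')=t\big(\varepsilon(r)\varepsilon(r')\big)+\sum t(r\,b^\vee u'a^\vee)\,t(a\,u\,b\,r').
\end{equation}
Interchanging $r$ and $r'$ shows that $\sum u'\otimes u$ satisfies \eqref{Eq:Cut} as well. As $2$ is invertible, we may assume that $U$ is symmetric. Further copies of $U$ are written $\sum v\otimes v'$ and $\sum w\otimes w'$.

\begin{Definition}
For $x_1,\dots,x_6\in\Lambda$, let
\begin{align*}
F_4(x_1,\dots,x_4)&=\sum t(u\,x_1\,w\,x_2\,u'\,x_3\,w'\,x_4),\\
F_6(x_1,\dots,x_6)&=\sum t(u\,x_1\,w\,x_3\,v\,x_5)\;t(u'\,x_4\,w'\,x_6\,v'\,x_2).
\end{align*}
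Let $X_n=\sum c_1\otimes\dots\otimes c_n\in\Lambda^{\otimes n}$ be the tensor with $F_n(x_1,\dots,x_n)=\sum t(c_1x_1)\cdots t(c_nx_n)$. We put $|X_n|=\sum c_1\cdots c_n$ and
\[
\zeta=3\,|X_4|-2\,|X_6|\in\Lambda .
\]
\end{Definition}

\begin{Lemma}\label{Lem:Flip}
The tensors $X_4$ and $X_6$ are invariant under cyclic permutation of the factors. Writing $X_6=\sum c_1\otimes\dots\otimes c_6$, we have
\[
X_4=Y+\sum c_1\otimes c_2c_3\otimes c_4\otimes c_5c_6,\qquad
Y=\sum a^\vee\otimes\varepsilon(u'bw')\,c\,\varepsilon(uaw)\otimes b^\vee\otimes c^\vee .
\]
\end{Lemma}
\begin{proof}
Cyclic invariance follows from the symmetry of $t$ and $U$. For instance,
\[
F_6(x_2,\dots,x_6,x_1)=\sum t(w'x_1v'x_3u'x_5)\,t(w\,x_4\,v\,x_6\,u\,x_2),
\]
which becomes $F_6(x_1,\dots,x_6)$ after renaming. Next, apply \eqref{Eq:Cut} to $r=ux_1w$ and $r'=x_2u'x_3w'x_4$. This gives
\[
F_4(x_1,\dots,x_4)=\sum t\big(\varepsilon(ux_1w)\,x_2\,\varepsilon(u'x_3w')\,x_4\big)+\sum F_6(x_1,\,bx_2,\,b^\vee,\,x_3,\,a^\vee,\,x_4a).
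\]
The first sum is the form associated with $Y$. Summing over $a$ and $b$ turns the second into $\sum t(c_1x_1)\,t(c_2c_3x_2)\,t(c_4x_3)\,t(c_5c_6x_4)$.
\end{proof}

\begin{Lemma}\label{Lem:Derivation}
Let $n\geq1$ and let $E$ be an $\OO$-linear derivation of $\Lambda/\pi^n\Lambda$. Then $t(E\zeta)=0$ in $\OO/\pi^n\OO$.
\end{Lemma}
\begin{proof}
We reduce all tensors modulo $\pi^n$. For $X=\sum c_1\otimes\dots\otimes c_m$, let $\lambda(X)=\sum t(E(c_1)c_2\cdots c_m)$. By Lemma \ref{Lem:Flip} and the Leibniz rule,
\[
t(E|X_4|)=4\lambda(X_4)=4\lambda(Y)+4\lambda(X_6),\qquad t(E|X_6|)=6\lambda(X_6).
\]
Hence, $t(E\zeta)=12\lambda(Y)$. It remains to show that $\lambda(Y)=0$.

Let $\tau(x\otimes y)=\sum t(xcyc^\vee)$, the trace of the linear map $c\mapsto xcy$. It vanishes on commutators in either variable, so that it is a trace on $S=\Lambda^{\mathrm{op}}\otimes\Lambda$. For $p,q\in P$, define an element of $S$ by
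\[
g(p,q)=\sum t(paqb)\,a^\vee\otimes b^\vee=\sum a^\vee\otimes\varepsilon(paq)=\sum\varepsilon(qbp)\otimes b^\vee .
\]
With the derivation $E_1=E\otimes1$ of $S/\pi^nS$, we have
\[
\lambda(Y)=\sum\tau\big(E(a^\vee)\,\varepsilon(u'bw')\otimes\varepsilon(uaw)\,b^\vee\big)=\sum\tau\big(E_1(g(u,w))\,g(w',u')\big).
\]
Applying \eqref{Eq:Cut} to $r=q$ and $r'=ypx$ with $x,y\in\Lambda$ gives
\[
t(pxqy)=\sum t(p\,xa\,w\,by)\,t(w'a^\vee q\,b^\vee).
\]
This says that $g(p,q)=\sum g(p,w)\,g(w',q)$ in $S$.

Write $U=\sum_iu_i\otimes u_i'$. Then the matrix $\mathsf e=(g(u_i',u_j))_{i,j}$ over $S$ is idempotent, and $\lambda(Y)=\tau\big(\tr(E_1(\mathsf e)\,\mathsf e)\big)$ by the symmetry of $U$. Differentiating $\mathsf e^2=\mathsf e$ yields $\mathsf e\,E_1(\mathsf e)\,\mathsf e=0$. Thus, $\lambda(Y)=0$.
\end{proof}

\begin{Lemma}\label{Lem:Values}
For $\chi\in\Irr\Lambda$, we have $\chi(\zeta)=\sum_\psi m_{\chi\psi}s_\psi-s_\chi$.
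\end{Lemma}
\begin{proof}
Let $s=s_\chi$, and let $e_{ij}$ be matrix units of the simple factor of $K\Lambda$ belonging to $\chi$. The basis dual to $(e_{ji})$ is $(se_{ij})$. Put $e=e_{11}$ and $r_{ij}=e_{1i}re_{j1}$ for $r\in K\Gamma$.

Let each of $p,q,r$ run through a basis of $eKPe$, with dual bases $p^\vee,q^\vee,r^\vee$, and let $n=\dim eKPe$. By \eqref{Eq:Cut}, the tensor of dual bases of $P$ is $\sum aub\otimes b^\vee u'a^\vee$. Multiplying each factor by $e$ on both sides, we obtain
\[
\sum p\otimes p^\vee=s^2\sum u_{ij}\otimes u'_{ji}.
\]
We have $\chi(|X_m|)=s^m\sum F_m(e_{i_2i_1},e_{i_3i_2},\dots,e_{i_1i_m})$. Therefore,
\begin{align*}
\chi(|X_4|)&=s^4\sum t(u_{i_4i_2}w_{i_1i_3}u'_{i_2i_4}w'_{i_3i_1})=\sum t(pqp^\vee q^\vee),\\
\chi(|X_6|)&=s^6\sum t(u_{i_5i_2}w_{i_1i_4}v_{i_3i_6})\,t(u'_{i_2i_5}w'_{i_4i_1}v'_{i_6i_3})=\sum t(pqr)\,t(p^\vee q^\vee r^\vee).
\end{align*}

Consider the algebra $H=eK\Gamma e=Ke\oplus eKPe$. Its tensor of dual bases is $se\otimes e+\sum p\otimes p^\vee$. Expanding $t(pq\cdot p^\vee q^\vee)$ with this tensor gives
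\[
\chi(|X_4|)=sn+\chi(|X_6|).
\]
Let $T=\sum t(xyx^\vee y^\vee)$, with $x$ and $y$ running through a basis of $H$. The same tensor gives
\[
T=s+2sn+\chi(|X_4|).
\]
Together, $\chi(\zeta)=3(T-s-2sn)-2(T-s-3sn)=T-s$.

On the other hand, $H$ is the product of the matrix algebras of size $m_{\chi\psi}$ with the forms $\tr/s_\psi$. On such a factor, $\sum xyx^\vee=s_\psi\tr(y)\cdot1$. Hence, $T=\sum_\psi m_{\chi\psi}s_\psi$.
\end{proof}

The two lemmas together give the main result of this section.

\begin{Theorem}\label{Thm:Identity}
There is an element $\zeta\in\Lambda$ with
\[
\chi(\zeta)=\sum_{\psi\in\Irr\Gamma}m_{\chi\psi}s_\psi-s_\chi\qquad\text{for all }\chi\in\Irr\Lambda
\]
such that $t(E\zeta)=0$ for every $n\geq1$ and every $\OO$-linear derivation $E$ of $\Lambda/\pi^n\Lambda$.
\end{Theorem}

\section{Schur elements}\label{Sec:Schur}

In this section, $k$ has characteristic zero and $\OO=k[[\pi]]$. The derivative $d/d\pi$ need not extend to $\Lambda$, and it is not $\OO$-linear. Both problems disappear when we multiply by a large power of $\pi$ and reduce modulo the same power.

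\begin{Theorem}\label{Thm:Defects}
Let $\Lambda$ and $\Gamma$ be split semisimple deformations of $A$ and $B$ which are stably equivalent of Morita type. Then
\[
\sum_{\chi\in\Irr\Lambda}d(\chi)=\sum_{\psi\in\Irr\Gamma}d(\psi).
\]
\end{Theorem}
\begin{proof}
Let $M$ induce the equivalence. We replace $\Gamma$ by the Morita equivalent order $\End_\Gamma(M)$. By Lemmas \ref{Lem:Extension} and \ref{Lem:Reduction}, $\Lambda\subseteq\Gamma$ is then a stable extension. Let $t$ and $\zeta$ be as in Section \ref{Sec:Identity}.

Identify $K\Lambda$ with a product of matrix algebras, and let $\partial$ be the derivative with respect to $\pi$ in each entry. Then $\chi(\partial x)=\chi(x)'$. Choose $n\geq1$ such that $\pi^n\partial$ maps an $\OO$-basis of $\Lambda$ into $\Lambda$. For $h\in\OO$ and $x\in\Lambda$, we have
\[
\pi^n\partial(hx)=h\,\pi^n\partial(x)+\pi^nh'x .
\]
Thus, $\pi^n\partial$ induces an $\OO$-linear derivation of $\Lambda/\pi^n\Lambda$. By Theorem \ref{Thm:Identity}, $t(\pi^n\partial\zeta)\in\pi^n\OO$. That is,
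\[
t(\partial\zeta)=\sum_\chi\frac{\chi(\zeta)'}{s_\chi}=\sum_\psi s_\psi'\sum_\chi\frac{m_{\chi\psi}}{s_\chi}-\sum_\chi\frac{s_\chi'}{s_\chi}\ \in\OO .
\]
The sum $\sum_\chi m_{\chi\psi}/s_\chi$ is the coefficient of $\psi$ in $\Ind\Res t$. By Lemma \ref{Lem:Ind}.(1), it is congruent to $1/s_\psi$ modulo $\OO$. Since $s_\psi'\in\OO$, we obtain
\[
\sum_\psi s_\psi'/s_\psi-\sum_\chi s_\chi'/s_\chi\in\OO .
\]
The coefficient of $\pi^{-1}$ in this expression is $\sum_\psi d(\psi)-\sum_\chi d(\chi)$.
\end{proof}

We record the form in which the theorem will be applied.

\begin{Corollary}\label{Cor:Transfer}
Let $\Lambda$ be a semisimple deformation of $A$, and let $B$ be stably equivalent of Morita type to $A$. After a finite extension of $K$, there is a stable extension $\Lambda\subseteq\Gamma$ of split orders such that the following holds.
\begin{itemize}
\item[(1)] $\ell(B)-\ell(A)=|\Irr\Gamma|-|\Irr\Lambda|$.
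\item[(2)] $\sum_\psi d(\psi)=\sum_\chi d(\chi)$.
\item[(3)] For the Schur elements $s_\chi$ of any symmetrizing form on $\Lambda$, we have
\[
0<d(\psi)=-\ord\Big(\sum_\chi m_{\chi\psi}/s_\chi\Big).
\]
\end{itemize}
\end{Corollary}
\begin{proof}
The extension exists by Lemma \ref{Lem:Extension} and Proposition \ref{Prop:Lift}. Part (1) is Lemma \ref{Lem:Ind}.(4), and part (2) is Theorem \ref{Thm:Defects}. Part (3) follows from Lemma \ref{Lem:Basic}.(2) and Lemma \ref{Lem:Ind}.(2).
\end{proof}

\begin{Theorem}\label{Thm:Constant}
Suppose that $A$ has a split semisimple deformation whose irreducible characters all have defect $d$. Let $B$ be stably equivalent of Morita type to $A$. Then $\ell(A)\leq\ell(B)$. Equality holds in each of the following cases.
\begin{itemize}
\item[(1)] $B$ also has a split semisimple deformation of constant defect.
\item[(2)] Every $\ZZ$-linear combination of the elements $1/s_\chi$ lies in $\OO$ or has valuation $-d$.
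\end{itemize}
\end{Theorem}
\begin{proof}
We use Corollary \ref{Cor:Transfer}. By its part (3), $d(\psi)\leq d$ for all $\psi$. Hence,
\[
d\,|\Irr\Lambda|=\sum_\psi d(\psi)\leq d\,|\Irr\Gamma| ,
\]
and $\ell(A)\leq\ell(B)$. In case (1), the reverse inequality holds by symmetry. In case (2), all $d(\psi)$ are equal to $d$.
\end{proof}

\begin{Corollary}\label{Cor:Hecke}
Let $A$ and $B$ be non-simple blocks of complex Iwahori--Hecke algebras of finite Weyl groups, each with equal parameters specialized to a root of unity. The groups and the roots of unity may differ. If $A$ and $B$ are stably equivalent of Morita type, then $\ell(A)=\ell(B)$.
\end{Corollary}
\begin{proof}
Complete the generic Hecke algebra at the given parameter. Its blocks are semisimple deformations of the blocks of the specialized algebra. By a theorem of Geck \cite[Section 7]{Geck}, the Schur elements of characters in the same block vanish to the same order at this parameter; see also \cite[Section 3.3]{GJ}. Thus, Theorem \ref{Thm:Constant}.(1) applies.
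\end{proof}

\section{Skew group algebras}\label{Sec:Skew}

We keep the assumptions on $k$ and $\OO$. Let $V\neq0$ be a finite dimensional vector space and $G\subseteq\mathrm{GL}(V)$ a finite group. By an \emph{isotropy group}, we mean the stabilizer of a non-zero vector.

Let $f\colon V\to V$ be an equivariant formal map without terms of degree less than $N\geq 2$. Let $(f)\subseteq k[[V]]$ be the ideal generated by its coordinates. We assume that $k[[V]]/(f)$ is finite dimensional and put
\[
A=\big(k[[V]]/(f)\big)\rtimes G .
\]
The simple $A$-modules are the simple $kG$-modules. The algebra $A$ is not simple. It is indecomposable, since its quiver is the McKay quiver of a faithful representation. That it is symmetric will follow from Lemma \ref{Lem:Smoothing}.

We deform $f$ so that most characters lie in large families. These families can be matched across a stable equivalence, as in the theory of exceptional characters of Brauer and Suzuki. Theorem \ref{Thm:Defects} then counts the remaining characters.

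\begin{Lemma}\label{Lem:Smoothing}
If $N$ is large enough, depending only on $G\subseteq \mathrm{GL}(V)$, then there is an equivariant polynomial map $F$ over $\OO$ with $F(0)=0$ such that the following holds.
\begin{itemize}
\item[(1)] $\Lambda=\big(\OO[[V]]/(F)\big)\rtimes G$ is a semisimple deformation of $A$. It has a symmetrizing form which restricts to $\sum_g c_gg\mapsto c_1/J$ on the factor $KG$ belonging to the zero $0$ of $F$. Here, $J=\det dF(0)$.
\item[(2)] Every isotropy group $H$ is the stabilizer of points in at least $|G|+4$ orbits of non-zero $\bar K$-points of $\OO[[V]]/(F)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By Nakayama's lemma, truncating $f$ in high degree does not change $(f)$. We may thus assume that $f$ is polynomial. We use that values and first derivatives at $m$ points can be prescribed by a polynomial map of degree less than $2m$. If the prescribed data are equivariant, averaging over $G$ makes the map equivariant.

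Choose an equivariant polynomial map $h$ with $h(0)=0$ which has $|G|+4$ orbits of non-degenerate non-zero zeros with stabilizer $H$, for every isotropy group $H$. Assume that $N\geq\deg h+2$. Let $\mathcal E$ be the space of equivariant polynomial maps that vanish at $0$ and have degree at most $\max\{\deg f,\deg h,2|G|+1\}$.

\textit{Claim.} All zeros of a general element of $\bar K\otimes\mathcal E$ are non-degenerate.

Let $x\neq0$ have stabilizer $H$. Taking the value and the derivative at $x$ is a surjection onto $\bar K\otimes(V^H\oplus\End_H(V))$. Having a degenerate zero at $x$ is therefore a condition of codimension $\dim V^H+1$, while $x$ varies in dimension $\dim V^H$. At $x=0$, degeneracy is a proper closed condition. This proves the claim.

Since $k$ is infinite, we can choose $h_1\in\mathcal E$ such that all zeros of
\[
F(x)=f(x)+\pi^{N-1}h(x/\pi)+\pi^Nh_1(x)
\]
are non-degenerate. We have $F\equiv f$ modulo $\pi$, and $\pi^{1-N}F(\pi y)\equiv h(y)$ modulo $\pi$. By Hensel's lemma, the chosen zeros of $h$ lift uniquely to zeros of $\pi^{1-N}F(\pi y)$. By uniqueness, the lifts have the same stabilizers. This shows (2).

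The ring $C=\OO[[V]]/(F)$ is a complete intersection which is finite and free over $\OO$, and $KC$ is reduced. By \cite{SS}, it has a symmetrizing form $\tau$ with $\tau(c)=\sum_xc(x)/\det dF(x)$, where $x$ runs through the $\bar K$-points of $C$. This form is $G$-invariant. Hence, $\sum_gc_gg\mapsto\tau(c_1)$ is a symmetrizing form on $\Lambda$, which shows (1).
\end{proof}

\begin{Theorem}\label{Thm:Skew}
Let $N$ be as in Lemma \ref{Lem:Smoothing}. If $B$ is stably equivalent of Morita type to $A$, then $\ell(B)=\ell(A)=|\Irr G|$.
\end{Theorem}
\begin{proof}
Let $\Lambda\subseteq\Gamma$ be given by Lemma \ref{Lem:Smoothing} and Corollary \ref{Cor:Transfer}. We equip virtual characters with the inner product for which the irreducible ones are orthonormal.

The origin gives irreducible characters $\chi_\phi$ for $\phi\in\Irr G$. They reduce to the simple $A$-modules and satisfy $1/s_{\chi_\phi}=\phi(1)/(|G|J)$. The other irreducible characters $\chi_i$, $i\in I$, are indexed by a non-zero orbit and an irreducible character of its stabilizer $H$. Fixing $H$ up to conjugacy and the character of $H$, we partition $I$ into families of size at least $|G|+4$.

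Let $\rho_i$ be the combination of the $\chi_\phi$ with the same restriction to $G$ as $\chi_i$. This restriction is induced from an irreducible character of $H$. It depends only on the family and is contained in the regular character. The elements $\beta_i=\chi_i-\rho_i$ thus satisfy $(\beta_i,\beta_i)\leq|G|+1$. They form a basis of the lattice $L$ of virtual characters that vanish on all idempotents of $\Lambda$. By Lemma \ref{Lem:Ind}.(1), induction preserves inner products on $L$.

\textit{Claim.} There are distinct $\psi_i\in\Irr\Gamma$ and signs $\epsilon_i$ with $(\Ind\xi,\epsilon_i\psi_i)=(\xi,\chi_i)$ for all $\xi\in L$ and $i\in I$.

Fix a family and a member $i_0$. For the other members $i$, the vectors $\Ind(\beta_i-\beta_{i_0})$ have square length $2$ and pairwise inner product $1$. Their supports are at least four sets of size two, any two of which meet in exactly one element. So they have a common element, and
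\[
\Ind(\beta_i-\beta_{i_0})=\epsilon_i\psi_i-\epsilon_{i_0}\psi_{i_0}
\]
with distinct $\psi_i$. For any $j\in I$, it follows that $(\Ind\beta_j,\epsilon_i\psi_i)-\delta_{ij}$ is constant on the family. If the constant were not zero, $\Ind\beta_j$ would have at least $|G|+3$ non-zero coordinates, which is impossible. Hence, $(\Ind\beta_j,\epsilon_i\psi_i)=\delta_{ij}$ for all $i,j\in I$. In particular, the $\psi_i$ are distinct across families as well. This proves the claim.

Let $\Theta$ be the set of remaining irreducible characters of $\Gamma$. For $\xi\in\QQ\otimes L$, the claim gives
\[
\sum_{\theta\in\Theta}(\Ind\xi,\theta)^2=\sum_\phi(\xi,\chi_\phi)^2 .
\]
Therefore, each linear form $\xi\mapsto(\Ind\xi,\theta)$ on $\QQ\otimes L$ is a rational combination of the forms $(\xi,\chi_\phi)$.

Let $t$ be the form of Lemma \ref{Lem:Smoothing}, and put $\xi=\sum_i\beta_i/s_{\chi_i}\in K\otimes L$. The trace $t-\xi$ is a combination of the $\chi_\phi$. Its coefficients are the values of $t$ on primitive idempotents, so they lie in $\OO$. Thus, modulo $\OO$, we have
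\[
(\Ind t,\psi_i)\equiv\epsilon_i/s_{\chi_i}\,,\qquad(\Ind t,\theta)\equiv c_\theta/J\quad\text{with }c_\theta\in\QQ .
\]
By Corollary \ref{Cor:Transfer}.(3), the left hand sides have valuation $-d(\psi_i)<0$ and $-d(\theta)<0$. Hence, $d(\psi_i)=d(\chi_i)$ and $d(\theta)=\ord J=d(\chi_\phi)>0$. Corollary \ref{Cor:Transfer}.(2) now gives $|\Theta|=|\Irr G|$. So $|\Irr\Gamma|=|\Irr\Lambda|$, and $\ell(B)=\ell(A)$.
\end{proof}

\section{Blocks of finite groups}\label{Sec:Blocks}

Let $k$ have odd characteristic $p$, and let $A$ be a block of $kG$ for a finite group $G$ with defect group $D$. Let $\Lambda$ be the corresponding block of $\OO G$, with $K$ large enough. Here, we apply Theorem \ref{Thm:Identity} modulo $\pi$, to a derivation constructed from the centre of $D$.

Let $t_0$ be the coefficient of the identity element, and write $\widehat g$ for the class sum of $g\in G$.

\begin{Lemma}\label{Lem:BlockDerivation}
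Suppose that $Z(D)\not\subseteq\Phi(D)$. Then there are a derivation $E$ of $A$ and a unit $z\in Z(\Lambda)$ with $t_0\circ E=zt_0$ on $A$.
\end{Lemma}
\begin{proof}
Let $\chi\in\Irr\Lambda$ have height zero. The block has a defect class, that is, there is a $p$-regular element $x$ such that $D$ is a Sylow $p$-subgroup of $C_G(x)$ and
\[
\omega_\chi(\widehat x)=|G:C_G(x)|\,\chi(x)/\chi(1)
\]
is a unit; cf.\ \cite[Chapters 3, 4]{Nav}. Thus, $\chi(x)$ is a unit.

Choose $u\in Z(D)\setminus\Phi(D)$ and let $g=ux$.Then $D$ is a Sylow $p$-subgroup of $C=C_G(g)$, and $\chi(g)\equiv\chi(x)$ modulo $\pi$. Hence, $\omega_\chi(\widehat g)$ is a unit, and $\widehat g$ gives a unit of $Z(\Lambda)$.

Since $u$ is central in $C$, the transfer $C\to D/\Phi(D)$ sends $g$ to the non-trivial class of $u^{|C:D|}$. So there is a homomorphism $\alpha\colon C\to(k,+)$ with $\alpha(g)=-1$. For each conjugate $y$ of $g$, choose $a_y\in G$ with $y=a_yga_y^{-1}$. Define
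\[
E(h)=\sum_y\alpha\big(a_y^{-1}\,h\,a_{h^{-1}yh}\big)\,yh\qquad\text{for }h\in G .
\]
Additivity of $\alpha$ gives $E(hh')=E(h)h'+hE(h')$. Moreover, $t_0(E(h))=\alpha(g^{-1})=1$ if $h^{-1}$ is conjugate to $g$, and $t_0(E(h))=0$ otherwise. That is, $t_0\circ E=\widehat g\,t_0$. As derivations annihilate central idempotents, $E$ restricts to $A$.
\end{proof}

\begin{Theorem}\label{Thm:Blocks}
Suppose that $Z(D)\not\subseteq\Phi(D)$. If $B$ is stably equivalent of Morita type to $A$, then $\ell(B)\equiv\ell(A)\pmod p$.
\end{Theorem}
\begin{proof}
Let $\Lambda\subseteq\Gamma$ be given by Lemma \ref{Lem:Extension} and Proposition \ref{Prop:Lift}. Let $t$ and $\zeta$ be as in Section \ref{Sec:Identity}. The forms $\Res t$ and $t_0$ differ by a central unit. By Lemma \ref{Lem:BlockDerivation}, after multiplying $E$ by a central unit, we have $t(Ex)=t(zx)$ for all $x\in A$ and some unit $z\in Z(\Lambda)$. Theorem \ref{Thm:Identity} gives $t(z\zeta)\in\pi\OO$.

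By Lemma \ref{Lem:Ind}.(3), there is a $y\in Z(\Gamma)$ with $\bar y=\bar z$ and $\sum_\chi m_{\chi\psi}\,\omega_\chi(z)/s_\chi=\omega_\psi(y)/s_\psi$ for all $\psi$. Hence,
\[
t(z\zeta)=\sum_\chi\frac{\omega_\chi(z)}{s_\chi}\Big(\sum_\psi m_{\chi\psi}s_\psi-s_\chi\Big)=\sum_\psi\omega_\psi(y)-\sum_\chi\omega_\chi(z).
\]
Modulo $\pi$, this is $\bar z\,(|\Irr\Gamma|-|\Irr\Lambda|)$. Since $\bar z\neq0$, the result follows from Lemma \ref{Lem:Ind}.(4).
\end{proof}

We close with a remark on what is left open.

\begin{Remark}\label{Rem:Limits}
Theorem \ref{Thm:Defects} determines the sum of the defects, but not the individual defects. Invariance of the latter would imply the conjecture, for stable equivalences of Morita type, for every algebra with a semisimple deformation over $k[[\pi]]$ in characteristic zero. Our proof differentiates with respect to $\pi$ and therefore does not give the analogue of Theorem \ref{Thm:Defects} in mixed characteristic. We make no claim about algebras without a semisimple deformation, nor about stable equivalences which are not of Morita type.
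\end{Remark}

\end{document}
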